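\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{problem}[subsection]{Problem}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\m}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\newcommand{\rprod}{\sideset{}{^J}\prod}
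\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}\ }

\title{Interpretable groups, restricted products and the adele ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the groups interpretable in an infinite product of arbitrary
structures, possibly enriched by the ideal of finite sets of indices, in terms
of the factors (Theorem~\ref{main}). Up to finite index, every such group is a
restricted product of local groups divided by a finitely generated discrete
central subgroup. In particular every group interpretable in the Boolean algebra
$2^I$ is definably linear, which answers a question of Derakhshan and Hrushovski
(Corollary~\ref{boolean}). For the adele ring of a number field we describe the
interpretable groups (Theorem~\ref{adelic}), find the interpretable fields,
decide when one adele ring interprets another, and show that the metaplectic
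group is not interpretable. The local groups are extracted from commutators with
automorphisms of a homogeneous product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products and restricted products}\label{intro-products}
The model theory of a product $M=\prod_{i\in I}M_i$ begins with Mostowski
\cite{Mos} and Feferman and Vaught \cite{FV}. One adjoins to $M$ the Boolean
algebra $\Pp(I)$ and, for each formula $\phi$, the map
$x\mapsto[\phi(x)]=\{i:M_i\models\phi(x_i)\}$. Every definable relation is then
a condition on finitely many of these sets. A predicate for an ideal $J$ of
$\Pp(I)$ gives a richer structure $(M,J)$. When $J$ is the ideal $\Fin$ of finite
sets, the motivating example is the adele ring \cite{DM}. Derakhshan and
Hrushovski \cite{DH} described the imaginaries of $M$ and of $(M,\Fin)$ in terms
of those of the factors. We take up the next problem, that of finding the
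interpretable groups.

Call $J$ \emph{admissible} if it contains all finite sets, and every set outside
$J$ is a disjoint union of two sets outside $J$. The main examples are $\Fin$ and
the improper ideal $\Pp(I)$; the latter adds nothing to $M$. ``Almost all'' will
always refer to $J$.

There are two ways of making a global group out of local ones. First, given
homomorphisms $\rho_i:H_i\to G_i$, we have the \emph{restricted product}
\[
\rprod_{i}(H_i\to G_i)=\Bigl\{(g,h/J)\in\prod_iG_i\times\bigl(\prod_iH_i\bigr)/J:
\ g_i=\rho_i(h_i)\text{ for almost all }i\Bigr\}.
\]
For $J=\Fin$ and injective $\rho_i$ this is the classical notion. If the $G_i$
are trivial it is a reduced product, and if $J=\Pp(I)$ it is just $\prod_iG_i$.
It is interpretable in $(M,J)$ when the family is \emph{uniformly interpretable},
that is, given in each $M_i$ by the same formulas, with parameters that may
depend on $i$.

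Second, the factors can be tied together by a lattice. The solenoid
\[
\Aa_\Qq/\Qq=\Bigl(\Rr\times\prod_p\Zz_p\Bigr)\Big/\Zz
\]
is definable in the ring $\Aa_\Qq$, by addition with carry on
$[0,1)\times\prod_p\Zz_p$. Here $\Rr$ enters only as the increasing union of the
intervals $[-n,n]$. In general a \emph{locally definable} group is an increasing
union of a sequence of interpretable sets, on each of which the operations are
definable. A subgroup is \emph{discrete} if it meets each of these sets in a
finite set, and a homomorphism is locally definable if it is definable on each of
them.

\subsection{Interpretable groups}
Our main result is that there are no other constructions. Nothing is assumed
about the structures $M_i$.

\begin{thm*}
Let $J$ be admissible and let $G$ be a group interpretable in $(M,J)$. Then a
definable subgroup of finite index in $G$ is definably isomorphic to
\[
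\Bigl(\prod_{i\in S}\CG_i\ \times\ \rprod_{i\notin S}(H_i\to G_i)\Bigr)\Big/\Gamma .
\]
Here $S$ is finite, $\CG_i$ is locally definable in $M_i$, the homomorphisms
$H_i\to G_i$ are uniformly interpretable in the $M_i$, and $\Gamma$ is a finitely
generated discrete central subgroup.
\end{thm*}

A more precise form is proved as Theorem~\ref{main}. Conversely, a quotient of
this kind is interpretable as soon as some definable set maps onto it, since only
a finite part of $\Gamma$ is then needed to define it.

Derakhshan and Hrushovski showed that for finite $F$, the subgroups of $F^I$
definable in $\Pp(I)$ are closed \cite[Lemma 3.10]{DH}. They asked whether every
group interpretable in $\Pp(I)$ has a definable subgroup of finite index that
maps definably, with finite kernel, to some $GL_n(\Ff_2^I)$
\cite[Question 3.8]{DH}. We show that the whole group embeds, and that it is
virtually a finite product of powers of finite groups (Corollary~\ref{boolean}).
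The theorem also gives the groups interpretable in reduced products
(Corollary~\ref{special}), and shows that an interpretable infinite field or
simple group lives on a single factor (Corollary~\ref{onefactor}).

For finite $I$, groups of this kind have been studied under tameness assumptions.
Berarducci and Mamino \cite{BM} showed that a group interpretable in the disjoint
union of two structures is an extension of groups internal to the two, if one
structure is superstable of finite and definable rank. Wagner \cite{W} proved a
hyperdefinable version under a simplicity assumption. Berarducci, Eleftheriou and
Mamino \cite[Theorem 9.2]{BEM} wrote abelian groups definable in a disjoint union
of o-minimal structures as discrete quotients of products of locally definable
groups; our formulation at the indices in $S$ follows theirs. We need the finite
case for arbitrary factors, and prove it among the preliminaries. The
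difficulty for infinite $I$ is that such a decomposition specifies each local
group only up to commensurability. This says nothing when the $M_i$ are finite.
One must find the local groups exactly and uniformly, show that they are
definable rather than locally definable, and show that they are independent.

As in \cite{DH}, we split a product along a set of indices into two orthogonal
factors and make use of automorphisms. We do not use elimination of imaginaries
or descriptive set theory. A limit argument moves the indices outside a finite
set into a product with a large automorphism group $W$. For a suitable set $a$ of
indices, we consider the group $N_a$ generated by the elements $g\inv w(g)$, with
$w\in W$ supported on $a$. In \S\ref{sec:homog} we show that $N_a$ is a
definable restricted product. The essential point is that a formula can count
indices only up to a threshold, and not modulo an integer.

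In \S\ref{sec:adeles} we turn to the adele ring $\Aa_k$ of a number field. The
description of its groups is relative to the completions $k_v$; we do not
classify the groups interpretable in a single completion. For fields the local
answer is known, by Halevi, Hasson and Peterzil \cite{HHP} in the $p$-adic case,
and it follows that the infinite fields interpretable in $\Aa_k$ are the finite
extensions of the $k_v$. The theorem also has negative consequences: the adelic
metaplectic group is not isomorphic to any group interpretable in $\Aa_\Qq$.

\section{Preliminaries}

\subsection{Conventions}
Definable sets may use parameters and may lie in imaginary sorts;
\emph{$0$-definable} means without parameters. The $M_i$ are $L$-structures with
nonempty sorts. We add to $L$ a one-point sort, and sorts for finite products and
finite disjoint unions of sorts. This does not change what is interpretable in
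the product, and it identifies $\Pp(I)$ with the product of the two-element
sorts.

The ideal $J$ is always admissible. A set of indices is \emph{small} if it lies
in $J$, and \emph{large} otherwise. For $a\subset I$ we write $a^c$ for the
complement, and $M_a$ for $\prod_{i\in a}M_i$ with the restricted ideal. A
\emph{section} on $a$ is an element of $D(M_a)$, for some sort $D$. The union of
sections $x,y$ with disjoint domains is written $xy$. If $R$ is a restricted
product, $R_a$ is the restricted product over $a$; thus $R=R_a\times R_{a^c}$.

\subsection{Shapes}
A \emph{colouring} of a sort $D$ is a finite list of $L$-formulas, the
\emph{colours}, that partition $D$ in every $L$-structure. Given a colouring and
$n\geq1$, the \emph{$n$-shape} of a section $x$ records, for each colour $\phi$,
the number $\min(n,|[\phi(x)]|)$ and whether $[\phi(x)]$ is small. The shape of
$xy$ is determined by those of $x$ and $y$.

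\begin{thm}[Feferman--Vaught]\label{FV}
For every formula $\Phi(x)$ in the language of $(M,J)$ there are a colouring and
an integer $n$ such that the truth of $\Phi(x)$ depends only on the $n$-shape of
$x$. The dependence is the same for all $I$, all families $(M_i)$ and all
admissible $J$.
\end{thm}

\begin{proof}
By \cite{FV} (see also \cite[Theorem 2.3]{DH}), $\Phi(x)$ is uniformly equivalent
to a formula of $(\Pp(I),J)$ in the sets $[\phi(x)]$, for the colours $\phi$ of
some colouring. Suppose two sets are both small or both large, and have the same
cardinality truncated at $2n$. By admissibility, any partition of one into two
parts is matched by a partition of the other, as to smallness and cardinality
truncated at $n$. An Ehrenfeucht--Fra\"\i ss\'e game finishes the proof.
\end{proof}

In particular, naming $a\subset I$ turns $(M,J)$ into the disjoint union
$M_a\sqcup M_{a^c}$, by a translation of formulas that does not depend on $a$.

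\subsection{Disjoint unions}\label{orth}
In a disjoint union $M_1\sqcup M_2$ of two structures, each $0$-definable relation
is a finite union of products of $0$-definable sets of $M_1$ and of $M_2$. A
definable set is \emph{$M_1$-internal} if it is a definable image of a set
definable in $M_1$. We use the following consequences freely, under the name of
\emph{orthogonality}; see \cite[\S2]{BM}. A definable family of subsets of an
$M_2$-internal set, indexed by an $M_1$-internal set, has finitely many members.
A set internal to both structures is finite. An $M_1$-internal set, with any
definable relations on it, is definably isomorphic to one interpretable in $M_1$.

If a group $V$ acts on a group $G$ by automorphisms, let $[G,V]$ be the subgroup
of $G$ generated by the elements $c_g(v)=g\inv v(g)$. The next lemma is standard.

\begin{lem}\label{comm}
The subgroup $[G,V]$ is normal in $G$. If $V$ is generated by subgroups $V_l$,
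then $[G,V]$ is generated by the $[G,V_l]$. If a group $V'$ of automorphisms fixes
$[G,V]$ pointwise, then $[G,V']$ commutes with $[G,V]$.
\end{lem}

\begin{proof}
The first two statements follow from $h\inv c_g(v)h=c_{gh}(v)c_h(v)\inv$ and
$c_g(vv')=c_g(v')c_{v'(g)}(v)$. For the third, if $u\in[G,V]$ and $v'\in V'$, then
$v'$ fixes both $u$ and $huh\inv$. So $h\inv v'(h)$ commutes with $u$.
\end{proof}

\begin{lem}\label{rect}
Let $G$ be a group $0$-definable in $M_1\sqcup M_2$, and let
$\pi:X_1\times X_2\to G$ be a $0$-definable surjection, with $X_l$ in $M_l$. There
are $0$-definable equivalence relations $\approx$ on $X_1$ and on $X_2$, with
finitely many classes, such that
\[
x\approx x',\ y\approx y'\ \Longrightarrow\
\pi(x,y)\inv\pi(x',y)=\pi(x,y')\inv\pi(x',y').
\]
\end{lem}

\begin{proof}
We may assume the structures are sufficiently saturated and homogeneous. Let
$f_{x,x'}(y)=\pi(x,y)\inv\pi(x',y)$, and let $E_{x,x'}$ be the equivalence
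relation $f_{x,x'}(y)=f_{x,x'}(y')$ on $X_2$. Only finitely many relations occur
in this way, say fewer than $n$. Each is $0$-definable, and so is the set of pairs
$(x,x')$ giving it.

Put $x\approx x'$ if $f_{x,x'}$ has finite image. This is $0$-definable, and it is
an equivalence relation since $f_{x,x''}=f_{x,x'}f_{x',x''}$. On $X_2$, let
$\approx$ be the intersection of the $E_{x,x'}$ with $x\approx x'$. It remains to
show that $\approx$ has finitely many classes on $X_1$.

If not, there is an indiscernible sequence $x_0,x_1,\ldots$ of inequivalent
elements. The relation $E=E_{x_i,x_j}$ $(i<j)$ has infinitely many classes. Choose
$y_n,\ldots,y_1$, in this order, with $y_r/E\notin\dcl(y_{r+1},\ldots,y_n)$. Let
\[
h_r=\pi(x_{2r},y_r)\,\pi(x_{2r+2},y_{r+1})\cdots\pi(x_{2n},y_n),\qquad h_{n+1}=1 .
\]
Let $\sigma_r\in\Aut(M_1)$ send $x_{2r}$ to $x_{2r+1}$ and fix the other
$x_{2s}$. Then
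\[
d_r:=h_1\inv\sigma_r(h_1)=h_{r+1}\inv\, f_{x_{2r},x_{2r+1}}(y_r)\,h_{r+1}.
\]
On the other hand, writing $h_1=\pi(x,y)$, we have $d_r=f_{x,\sigma_rx}(y)$. So
$\tau\in\Aut(M_2)$ fixes $d_r$ if and only if $\tau y\,E_{x,\sigma_rx}\,y$. By the
choice of $n$ there are $r<s$ such that $d_r$ and $d_s$ are fixed by the same
$\tau$. Take $\tau$ fixing $y_{r+1},\ldots,y_n$ and moving $y_r/E$. It fixes $d_s$
and $h_{r+1}$, and it moves $d_r$. This is a contradiction.
\end{proof}

\begin{prop}\label{finite}
Let $G$ be a group definable in $M_1\sqcup\cdots\sqcup M_n$. There are symmetric
definable subsets $U_i\ni1$ of $G$ such that $U_i$ is $M_i$-internal, $U_i$ and
$U_j$ commute elementwise for $i\neq j$, and finitely many left translates of
$U_1\cdots U_n$ cover $G$.
\end{prop}

\begin{proof}
Name all elements and pass to a sufficiently saturated and homogeneous elementary
extension. A $0$-definable equivalence relation with finitely many classes now has
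$0$-definable classes. Let $\pi:X_1\times\cdots\times X_n\to G$ be a $0$-definable
surjection, and let $V_i$ be the automorphism group of the $i$th structure. Apply
Lemma~\ref{rect} to this structure and the union of the others. It shows that
$V_j$ fixes $[G,V_i]$ pointwise for $j\neq i$. So the groups $[G,V_i]$ commute with
each other.

Given a finite $0$-definable partition of $X_i$, let $U_i$ be the set of elements
$\pi(x)\inv\pi(x')$, where $x,x'$ differ at most in the $i$th coordinate and
$x_i,x_i'$ lie in the same part. If $x_i$ and $x_i'$ have the same type, this
element lies in $[G,V_i]$. So by compactness the $U_i$ commute with each other
once the partitions are fine enough. If the partition of $X_i$ also refines the
relation of Lemma~\ref{rect}, the other coordinates can be taken from a finite
set, so $U_i$ is $M_i$-internal. Changing one coordinate at a time, we see that
the image of each product of parts lies in a left translate of $U_1\cdots U_n$.
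All these properties descend to the original structure.
\end{proof}

\subsection{A homogeneous product}\label{homog}
Fix $(M,J)$ with $I$ infinite. Let $T_\infty$ be the set of $L$-sentences true in
all but finitely many $M_i$, and let $T_J\supset T_\infty$ be the set of those true
in almost all $M_i$. (If $J=\Pp(I)$, then $T_J$ is inconsistent.) For each
completion of $T_\infty$ choose one $\aleph_0$-saturated model $K$ in which finite
tuples of the same type are conjugate under $\Aut(K)$. We call these models
\emph{labels}. A label is \emph{large} if it satisfies $T_J$.

Let $\lambda$ be an uncountable cardinal with $\lambda\geq|L|+\sum_K|K|$. Take
disjoint sets $\Omega_K$, of cardinality $\lambda^+$ if $K$ is large and $\lambda$
otherwise. Their union $\Omega$ is the set of \emph{places}, and $K_j$ denotes the
label of the place $j$. Define
\[
P=\prod_{j\in\Omega}K_j ,
\]
with the admissible ideal of sets of cardinality at most $\lambda$, again denoted
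by $J$. Almost all places have large labels. For an $L$-sentence $\psi$,
\begin{equation}\label{sentences}
\begin{gathered}
\text{$[\psi]$ is empty in $P$ if it is finite in $M$, and is infinite in $P$ otherwise;}\\
\text{$[\psi]$ is large in $P$ if and only if it is large in $M$.}
\end{gathered}
\end{equation}

A set $a\subset\Omega$ is \emph{rich} if $|a\cap\Omega_K|=|\Omega_K|$ for every
$K$; in this case $P_a\cong P$. It is \emph{co-rich} if $a^c$ is rich, and
\emph{balanced} if it is both rich and co-rich. The group
\[
W=\prod_K\bigl(\Aut(K)^{\Omega_K}\rtimes\Sym(\Omega_K)\bigr)
\]
acts on $P$ by automorphisms, and permutes the balanced sets transitively. Let
$W_a$ be the subgroup that fixes each place outside $a$ and acts trivially on the
factor at each such place.

\begin{lem}\label{W}
The group $W$ is generated by the $W_a$ with $a$ balanced. It is perfect and has
no proper subgroup of finite index.
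\end{lem}

\begin{proof}
The cycles of $w\in W$ on $\Omega_K$ are countable, so there are $|\Omega_K|$ of
them. Hence some balanced $a$ is $w$-invariant, and $w\in W_aW_{a^c}$.

For the rest we use the familiar shift trick. Let $w\in W_a$. Identify $\Omega$
with $a\times\Qq$, respecting labels, so that $a$ becomes $a\times\{0\}$. The
translations $s_r$ $(r\in\Qq)$ form a divisible subgroup of $W$. Let $v$ act as $w$
on each $a\times\{n\}$, for $n=0,1,2,\ldots$, and trivially elsewhere. Then
$w=vs_1v\inv s_1\inv$. So $w$ is a commutator, and it vanishes in every finite
quotient because $s_1$ does.
\end{proof}

\begin{lem}\label{classes}
For a $0$-definable equivalence relation $\sim$ on $D(P)$, the following are
equivalent:
\begin{enumerate}
\item $\sim$ has finitely many classes;
\item $wx\sim x$ for all $x$ and all $w\in W$;
\item for some colouring and some $n$, sections of the same $n$-shape are
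equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{W}. Suppose (3) fails.
By compactness, an elementary extension of $P$ contains $x\not\sim y$ with the same
shapes for all colourings and all $n$.

For an element $b$ of the Boolean algebra of this extension, let $\|b\|$ be the
number of atoms below $b$ if this is finite. Otherwise let $\|b\|=\lambda$ if
$b\in J$, and $\|b\|=\lambda^+$ if $b\notin J$. This is additive on disjoint
unions. For a set $\Sigma$ of $L$-formulas in two variables of sort $D$, closed
under conjunction, put $\mu(\Sigma)=\min_{\phi\in\Sigma}\|[\phi(x,y)]\|$. We claim
that
\begin{equation}\label{sum}
\mu(\Sigma)=\sum_{q\supset\Sigma}\mu(q),
\end{equation}
where $q$ ranges over complete $L$-types. If $\mu(\Sigma)$ is finite, this follows
by sorting the finitely many atoms concerned according to the types they
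determine. If $\mu(\Sigma)$ is infinite, the formulas $\phi$ with
$\|[\phi(x,y)]\|<\mu(\Sigma)$ form an ideal disjoint from $\Sigma$. So some
$q\supset\Sigma$ has $\mu(q)=\mu(\Sigma)$. No term is greater than this, and only
the at most $\lambda$ types extending $T_\infty$ contribute. This proves
\eqref{sum}.

We have $\mu(\mathrm{Th}(K))=|\Omega_K|$. So by \eqref{sum} there is a pair
$(x',y')$ in $P$ realizing each $q$ at exactly $\mu(q)$ places. By \eqref{sum}
again, $(x',y')$ has the same shapes as $(x,y)$, so $x'\not\sim y'$ by
Theorem~\ref{FV}. Applied to types in one variable, \eqref{sum} shows that $x'$
and $y'$ realize each type equally often. Hence $y'\in Wx'$, and (2) fails.
\end{proof}

\section{Groups in homogeneous products}\label{sec:homog}

In this section $P$ is as in \S\ref{homog}, and $Q$ is any structure, with all its
elements named. Let $G$ be a group $0$-definable in $Q\sqcup P$, and let
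$\pi:A\times D(P)\to G$ be a $0$-definable surjection, with $A$ a sort of $Q$. The
group $W$ acts on $G$ by automorphisms, and $w\pi(q,x)=\pi(q,wx)$.

\begin{thm}\label{relative}
There are $L$-formulas that interpret in each label $K$ a homomorphism of groups
$\rho_K:H_K\to G_K$ with the following property. For any balanced $a$ there is a
definable homomorphism
\[
\theta:R=\rprod_{j\in\Omega}(H_{K_j}\to G_{K_j})\longrightarrow G
\]
such that
\begin{enumerate}
\item $\theta$ is injective on $R_a$ and on $R_{a^c}$;
\item $N=\theta(R)$ is normal in $G$;
\item $G=\pi(A\times F)\,N$ for some finite $F\subset D(P)$.
\end{enumerate}
\end{thm}

For balanced $a$, put $N_a=[G,W_a]$. We will show that $N_a$ consists of the
effects on $\pi(q,x)$ of certain changes to $x$ inside $a$, and that equations
between such effects can be tested place by place.

\begin{lem}\label{rectP}
There are an equivalence relation $\approx$ on $A$ with finitely many classes, a
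colouring of $D$ and an integer $n$ with the following property. Let $a$ be
balanced and $q\approx q'$. Let $u,v$ be sections on $a$ of the same $n$-shape, and
let $z,z'$ be sections on $a^c$ of the same $n$-shape. Then
\[
\pi(q,uz)\inv\pi(q,vz)=\pi(q',uz')\inv\pi(q',vz').
\]
Consequently $W_{a^c}$ fixes $N_a$ pointwise, and $N_a$ commutes with $N_{a^c}$.
\end{lem}

\begin{proof}
It suffices to treat one balanced $a$, since all are conjugate. Apply
Lemma~\ref{rect} to $P_a$ and $Q\sqcup P_{a^c}$. We obtain relations $\approx$ on
$D(P_a)$ and on $A\times D(P_{a^c})$. Put $q\approx q'$ if $(q,z)\approx(q',z)$ for
all $z$, and $z\approx z'$ if $(q,z)\approx(q,z')$ for all $q$. By orthogonality
these relations have finitely many classes, and the second is $0$-definable in
$P_{a^c}$. Lemma~\ref{classes}, applied to $P_a$ and to $P_{a^c}$, provides the
colouring and $n$.

Taking $v=\sigma u$ and $z'=\tau z$, with $\sigma\in W_a$ and $\tau\in W_{a^c}$, we
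see that $\tau$ fixes $g\inv\sigma(g)$ for $g=\pi(q,uz)$. Now use
Lemma~\ref{comm}.
\end{proof}

\subsection{Cells and moves}
Fix the data of Lemma~\ref{rectP}, and let $c$ be the number of colours. A
\emph{cell} $C$ consists of an $\approx$-class in $A$ and a $2n$-shape that occurs
in $D(P)$. There are finitely many cells. A colour is \emph{frequent} for $C$ if
it occurs at least $2n$ times in this shape, and \emph{rare} otherwise. It is
\emph{large} for $C$ if it occurs on a large set. Let $Y_C$ be the union of the
frequent colours and $Y_C^\infty\subset Y_C$ the union of the large ones. By
counting places, $Y_C(K)\neq\emptyset$ for every label $K$, and
$Y^\infty_C(K)\neq\emptyset$ for every large label.

A \emph{core} of a section with the shape of $C$ is a set consisting of all places
where it has a rare colour, and $2n$ places for each frequent colour. A core has
at most $2nc$ elements.

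A \emph{$C$-move} is a pair $(u,v)$ of sections on a co-rich set $b$, with all
values in $Y_C$ and almost all values in $Y_C^\infty$. A \emph{padding} for it is a
section $z$ on $b^c$ with the shape of $C$. Paddings exist because $b^c$ is rich.
Note that $uz$ and $vz$ again have the shape of $C$. For $q$ in the class of $C$,
define
\[
\delta_C(u,v)=\pi(q,uz)\inv\pi(q,vz).
\]

\begin{lem}\label{padding}
The element $\delta_C(u,v)$ does not depend on $q$ or $z$.
\end{lem}

\begin{proof}
We compare $(q,z)$ with $(q',z')$. By permuting the places of $b^c$ we can find a
third padding with a core disjoint from given cores of $z$ and $z'$. So we may
assume that $z$ and $z'$ have disjoint cores.

Divide $b^c$ into two rich sets $e_1,e_2$ so that the following holds for both $z$
and $z'$: rare colours occur only in $e_1$, each frequent colour occurs at least
$n$ times in each $e_l$, and each large colour occurs on a large subset of each
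$e_l$. To do so, first distribute the two cores as required. Then sort the
remaining places by their label and by the colours of $z$ and $z'$, and cut each
infinite piece into two parts of equal cardinality. (There are at most $\lambda$
pieces, so every large set meets some piece in a large set.)

Now $z$ and $z'$ have the same $n$-shape on $e_1$, and also on $e_2$. The sections
$u,v$ have only frequent colours, and almost everywhere large ones. So $uz$ and
$vz$ have the same $n$-shape on $b\cup e_2$. By Lemma~\ref{rectP} with
$a=b\cup e_2$, we may replace $q$ by $q'$, and $z$ by $z'$ on $e_1$. In the same
way, with $a=b\cup e_1$, we may then replace $z$ by $z'$ on $e_2$.
\end{proof}

To treat all cells at once, consider the $L$-definable sets
\[
Z=\bigsqcup_C\,Y_C\times Y_C,\qquad Z^\infty=\bigsqcup_C\,Y^\infty_C\times Y^\infty_C .
\]
A \emph{move} is a section $t$ of $Z$ on a co-rich set, with almost all values in
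$Z^\infty$. It is a disjoint union of $C$-moves $t_C$, and we put
$\delta(t)=\prod_C\delta_C(t_C)$, in some fixed order. Two moves are \emph{apart}
if their domains are disjoint and have co-rich union.

\begin{lem}\label{moves}
Let $t$ be a move on $b$.
\begin{enumerate}
\item $\delta(wt)=w\delta(t)$ for $w\in W$.
\item If $a\supset b$ is balanced and $a\m b$ is rich, then $\delta(t)\in N_a$.
\item If $t,t'$ are apart, then
$\delta(tt')=\delta(t)\delta(t')=\delta(t')\delta(t)$.
\item There is a move $t'$ on $b$ with $\delta(t')=\delta(t)\inv$. On every
co-rich set there is a move all of whose restrictions have $\delta=1$.
\item The map $\delta$ is the restriction to moves of a $0$-definable relation.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear from Lemma~\ref{padding}.

(2) We may assume that $t=(u,v)$ is a $C$-move. Choose a padding $z$ that already
has the shape of $C$ on $a^c$, and is as follows on $(a\m b)\cap\Omega_K$. All its
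values lie in $Y_C(K)$. If $K$ is large, each element of $Y_C^\infty(K)$ is taken
$\lambda^+$ times. In all other cases each element of $Y_C(K)$ is taken $\lambda$
times. Then $uz$ and $vz$ take every value equally often on $a$. So
$vz=\sigma(uz)$ for a permutation $\sigma\in W_a$, and
$\delta(t)=g\inv\sigma(g)$ with $g=\pi(q,uz)$.

(3) Let $b'$ be the domain of $t'$. Split $(b\cup b')^c$ into two rich sets
$e,e'$, and put $a=b\cup e$. By (2), $\delta(t)\in N_a$ and
$\delta(t')\in N_{a^c}$, so they commute. In particular the order of the factors
in the definition of $\delta$ is immaterial. It remains to consider two $C$-moves
$(u,v)$ and $(u',v')$. If $z$ pads their union, then $u'z$ pads the first and $vz$
pads the second, and
\[
\pi(q,uu'z)\inv\pi(q,vv'z)=
\pi(q,uu'z)\inv\pi(q,vu'z)\cdot\pi(q,vu'z)\inv\pi(q,vv'z).
\]

(4) For the inverse, interchange the two coordinates. For the second statement,
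take a move with all values on the diagonal. We call such a move \emph{neutral}.

(5) We regard a move as a section on $\Omega$, giving it a dummy value outside its
domain. Having the shape of $C$ on the complement of a given set is a first-order
condition. So we can quantify over paddings in the definition of $\delta_C$.
\end{proof}

The next lemma is the source of all the boundedness we need.

\begin{lem}\label{capture}
Let $a$ be balanced, $g\in N_a$ and $w\in W_a$. Then $g\inv w(g)=\delta(t)$ for some
move $t$ on $a$.
\end{lem}

\begin{proof}
Let $r>(2n+1)c$. Choose disjoint balanced sets $a_1,\ldots,a_r$, and
$\sigma_k\in W$ with $\sigma_ka=a_k$. Put $g_k=\sigma_k(g)\in N_{a_k}$, and write
\[
g^*=g_1\cdots g_r=\pi(q,x).
\]
Let $C$ be the cell of $(q,x)$. At most $2nc$ of the sets $a_k$ meet a given core
of $x$. For each large colour, at most one $a_k$ contains almost all places where
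$x$ has that colour. So for some $k$, the restriction of $x$ to $a_k^c$ still has
the shape of $C$.

Let $w'=\sigma_kw\sigma_k\inv\in W_{a_k}$. The restrictions of $x$ and $w'x$ to
$a_k$ form a $C$-move $t'$, padded by the restriction of $x$ to $a_k^c$. Thus
$(g^*)\inv w'(g^*)=\delta(t')$. For $l\neq k$, Lemma~\ref{rectP} shows that $g_l$ is
fixed by $w'$ and commutes with $N_{a_k}$. Hence $g_k\inv w'(g_k)=\delta(t')$. Now
apply $\sigma_k\inv$.
\end{proof}

Let $\epsilon$ be a group word in $k$ letters. For a tuple
$\bar t=(t_1,\ldots,t_k)$ of moves with a common domain, write $\epsilon(\bar t)$
for $\epsilon(\delta(t_1),\ldots,\delta(t_k))$. By Lemma~\ref{moves}(3),
$\epsilon(\bar t\bar t')=\epsilon(\bar t)\epsilon(\bar t')$ when $\bar t,\bar t'$
are apart.

\begin{lem}\label{local}
Let $\bar t$ range over $k$-tuples of moves with a common domain $b$.
\begin{enumerate}
\item If $\epsilon(\bar t)=1$, then $\epsilon(\bar s)=1$ for every restriction
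$\bar s$ of $\bar t$.
\item There are $L$-formulas $\chi_\epsilon$ and $\chi^\infty_\epsilon$, the second
implying the first, such that $\epsilon(\bar t)=1$ if and only if
$\chi_\epsilon(\bar t(j))$ holds for all $j\in b$ and
$\chi_\epsilon^\infty(\bar t(j))$ holds for almost all $j\in b$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{moves}(5) and orthogonality, the condition $\epsilon(\bar t)=1$ is
expressed by a formula of $P$ without parameters. Since $b^c$ is rich, the dummy
values always contribute the same shape. So by Theorem~\ref{FV} there are a
colouring of $Z^k$ and an integer $m$ such that the condition depends only on the
$m$-shape of $\bar t$ on $b$. In this proof, colours and shapes refer to these.

(1) Take $W$-conjugates $\bar t_1,\ldots,\bar t_m$ of $\bar t$, and a conjugate
$\bar s'$ of $\bar s$, whose domains are disjoint and have co-rich union. Then
$\epsilon(\bar t_1\cdots\bar t_m)=1$. Adjoining $\bar s'$ does not change the
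$m$-shape. Indeed every colour of $\bar s'$ already occurs at least $m$ times, and
every colour that is large in $\bar s'$ is already large. So
$\epsilon(\bar t_1\cdots\bar t_m\bar s')=1$. Hence $\epsilon(\bar s')=1$, and
$\epsilon(\bar s)=1$.

(2) Call a colour \emph{null} if $\epsilon(\bar s)=1$ for some tuple $\bar s$ of
that colour whose domain is a single place. Call it \emph{null at infinity} if
$\epsilon(\bar s)=1$ for some tuple $\bar s$ with large domain, all of whose values
have that colour. In both cases ``some'' then implies ``every'', since the shape
is determined. By (1), a colour that is null at infinity is null.

By (1) and multiplicativity, $\epsilon(\bar t)=1$ if and only if $\epsilon=1$ on
the restriction of $\bar t$ to each colour class. For a large class, this means
that the colour is null at infinity. A nonempty small class has the same shape as
one of its finite subsets. For such a class it therefore means that the colour is
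null, again by (1) and multiplicativity. So we let $\chi_\epsilon$ be the union of
the null colours, and $\chi_\epsilon^\infty$ the union of those null at infinity.
\end{proof}

For co-rich $b$, let $\Lambda_b=\{\delta(t):t\text{ a move on }b\}$.

\begin{lem}\label{group}
Each $\Lambda_b$ is a subgroup of $G$.
\end{lem}

\begin{proof}
By Lemma~\ref{moves}(4), $\Lambda_b$ contains $1$ and is closed under inverses. Let
$h=\delta(t_1)\delta(t_2)$, with $t_1,t_2$ moves on $b$. Choose a balanced
$a\supset b$ with $a\m b$ rich, and $w\in W_a$ with $wb\cap b=\emptyset$. Then
$h\in N_a$. By Lemma~\ref{capture}, $h\inv w(h)=\delta(t)$ for a move $t$ on $a$.
That is,
\[
\delta(t_1)\delta(t_2)\delta(t)=\delta(wt_1)\delta(wt_2).
\]
Extend $t_1,t_2,wt_1,wt_2$ to $a$ by neutral moves, and restrict the equation to
$b$ using Lemma~\ref{local}(1). The right side becomes $1$. So
$h=\delta(t|_b)\inv\in\Lambda_b$.
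\end{proof}

\begin{lem}\label{equal}
If $a$ is balanced, then $N_a=\Lambda_a$.
\end{lem}

\begin{proof}
Splitting $a$ into two rich sets and using Lemma~\ref{moves}(2,3), we get
$\Lambda_a\subset N_a$. Let $N'=[N_a,W_a]$. By Lemmas \ref{capture} and \ref{group},
$N'\subset\Lambda_a$. It suffices to prove that $N'=N_a$.

The subgroup $N'$ is normal in $N_a$, and $W_a$ acts trivially on $N_a/N'$. By
Lemma~\ref{W} for $P_a$ and Lemma~\ref{comm}, $N_a$ is generated by the $N_e$ with
$e\subset a$ and both $e$ and $a\m e$ rich. These groups are permuted transitively
by $W_a$. So they all have the same image in $N_a/N'$, and this image is the whole
group. As $N_e$ commutes with $N_{a\m e}$, the group $N_a/N'$ is abelian.

For $g\in G$, the identity $c_g(ww')=c_g(w)\cdot w(c_g(w'))$ shows that
$w\mapsto c_g(w)N'$ is a homomorphism $W_a\to N_a/N'$. It is trivial because $W_a$
is perfect. So all generators of $N_a$ lie in $N'$.
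\end{proof}

\subsection{The local groups}\label{localgroups}
Let $K$ be a label and $j\in\Omega_K$. For $u\in Z(K)$, let $u^j$ be the move on
$\{j\}$ with value $u$. Let $G_K$ be the quotient of $Z(K)$ by the relation
$\delta(u^j)=\delta(v^j)$, with the group law of $\Lambda_{\{j\}}$. By
Lemma~\ref{local}(2), for the words $xy\inv$ and $xyz\inv$, equality and
multiplication in $G_K$ are given by $L$-formulas $\chi_\epsilon$ that do not depend
on $K$ or $j$.

Suppose $K$ is large, and let $\beta\subset\Omega_K$ be large and co-rich. For
$u\in Z^\infty(K)$, let $u^\beta$ be the constant move on $\beta$ with value $u$.
Let $H_K$ be the quotient of $Z^\infty(K)$ by the relation
$\delta(u^\beta)=\delta(v^\beta)$. We identify it with a subset of $\Lambda_\beta$,
which contains $1$ and is closed under inverses. It is also closed under products.
Indeed $\delta(u^\beta)\delta(v^\beta)=\delta(t)$ for some move $t$ on $\beta$, and by
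Lemma~\ref{local}(2), almost every $j\in\beta$ satisfies $t(j)\in Z^\infty(K)$ and
$\delta(u^\beta)\delta(v^\beta)=\delta(t(j)^\beta)$. So $H_K$ is a group, with
equality and multiplication given by the formulas $\chi^\infty_\epsilon$. Since
$\chi_\epsilon^\infty$ implies $\chi_\epsilon$, the inclusion $Z^\infty\subset Z$
induces a homomorphism $\rho_K:H_K\to G_K$.

For the other labels we use the same formulas if they define a group and a
homomorphism, and take $H_K$ trivial if they do not. This concerns only a small
set of places.

\begin{proof}[Proof of Theorem~\ref{relative}]
A move $t$ on $a$ determines an element $(g,h/J)$ of $R_a$: let $g_j$ be the class
of $t(j)$ in $G_{K_j}$, and for almost all $j$ let $h_j$ be its class in $H_{K_j}$.
Every element $(g,h/J)$ of $R_a$ arises in this way. It suffices to let $t(j)$
represent $h_j$ when $K_j$ is large and $g_j=\rho_{K_j}(h_j)$, and represent $g_j$
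otherwise. By Lemma~\ref{local}(2), sending $(g,h/J)$ to $\delta(t)$ is a
well-defined isomorphism $R_a\to\Lambda_a=N_a$. It is definable over $a$.

In the same way we have an isomorphism $R_{a^c}\to N_{a^c}$. The groups $N_a$ and
$N_{a^c}$ are normal and commute. So the product of the two isomorphisms is a
homomorphism $\theta$ satisfying (1) and (2), with $N=N_aN_{a^c}$.

For (3), define an equivalence relation on $D(P_a)$ by
\[
u\sim v\iff\pi(q,uz)N=\pi(q,vz)N\ \text{ for all }q\in A,\ z\in D(P_{a^c}).
\]
It is $0$-definable in $Q\sqcup P_a\sqcup P_{a^c}$, hence in $P_a$. Since
$N\supset[G,W_a]$, we have $wu\sim u$ for $w\in W_a$. By Lemma~\ref{classes} there
are finitely many classes. The same holds with $a$ and $a^c$ interchanged. Let $F$
consist of the sections $uz$, where $u$ and $z$ run over representatives for the
two relations.
\end{proof}

Two special cases will be useful.

\begin{lem}\label{twocases}
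\begin{enumerate}
\item If $\pi(q,x)$ depends on $x$ only modulo $J$, every $G_K$ is trivial.
\item If $G$ is a set of tuples from $Q$ and $P$, rather than of imaginaries, then
$\rho_K$ is injective for every large $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In this case $\delta(t)=1$ whenever $t$ has small domain.

(2) Suppose $u\in Z^\infty(K)$ lies over the identity of $G_K$, and let
$g=\delta(u^\beta)$. For $j\in\beta$ we have $g=\delta(u^{\beta\m\{j\}})$. So $g$ is
fixed by the transposition of $j$ with any place of $\Omega_K\m\beta$. Hence the
$P$-coordinates of $g$ are constant on $\Omega_K$, and $g$ is fixed by
$\Sym(\Omega_K)$. Split $\beta$ into two large sets. Each is conjugate to $\beta$
under $\Sym(\Omega_K)$, so $g=g^2$ by Lemma~\ref{moves}(1,3). Thus $g=1$.
\end{proof}

\section{Groups in infinite products}

\begin{thm}\label{main}
Let $M=\prod_{i\in I}M_i$, let $J$ be admissible, and let $G$ be a group
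interpretable in $(M,J)$. There are a finite set $S\subset I$, groups $\CG_i$
$(i\in S)$ locally definable in $M_i$, uniformly interpretable homomorphisms
$\rho_i:H_i\to G_i$ $(i\notin S)$, and a locally definable homomorphism
\[
\Theta:\ \prod_{i\in S}\CG_i\times R\longrightarrow G,\qquad
R=\rprod_{i\notin S}(H_i\to G_i),
\]
with the following properties.
\begin{enumerate}
\item The image of $\Theta$ has finite index in $G$, and is already the image of a
definable subset.
\item The kernel $\Gamma$ of $\Theta$ is central, discrete and finitely generated.
\item The restriction $\theta$ of $\Theta$ to $R$ is definable, has finite kernel,
and is injective on each $G_i$. Its image $N$ is normal in $G$, and $G/N$ is
$M_S$-internal.
\end{enumerate}
\end{thm}

\begin{proof}
If $I$ is finite, put $S=I$ and $N=1$, and go to Step 3. Assume $I$ is infinite.
Adding constants to $L$, we may assume that $G$ and a surjection $\pi:D(M)\to G$
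are $0$-definable. Construct $P$ as in \S\ref{homog}.

\step{1} \emph{Choice of $S$.} Let $\mathcal U$ be an ultrafilter on the set of
finite subsets $S$ of $I$ that contains $\{S:i\in S\}$ for each $i\in I$. Let $Q$ be
the ultraproduct of the structures $M_S$. By \eqref{sentences} and
Theorem~\ref{FV}, the ultraproduct of the $M_{S^c}$ is elementarily equivalent to
$P$. So the ultraproduct of the structures $M_S\sqcup M_{S^c}$ is elementarily
equivalent to $Q\sqcup P$.

The group $G$ and the map $\pi$ are defined in $M_S\sqcup M_{S^c}$ by formulas that
do not depend on $S$. These formulas therefore define a group and a surjection in
$Q\sqcup P$, to which we apply Theorem~\ref{relative}. Fix the formulas that it
provides, and the cardinality of $F$. After quantifying existentially over the
parameters, over $a$ and over $F$, its conclusions are expressed by a single
sentence. (We drop the requirement that $a$ be balanced.) This sentence holds in
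$M_S\sqcup M_{S^c}$ for some $S$, which we now fix.

We thus have uniformly interpretable $\rho_i:H_i\to G_i$ for $i\notin S$, a
partition $S^c=a\sqcup a'$, and a definable homomorphism $\theta:R\to G$ that is
injective on $R_a$ and on $R_{a'}$. Its image $N$ is normal, and
\begin{equation}\label{cover}
G=\pi(D(M_S)\times F)\,N
\end{equation}
for a finite $F\subset D(M_{S^c})$. The group $\theta(R_a)\cap\theta(R_{a'})$ is
internal to both $M_a$ and $M_{a'}$, so it is finite. Hence $\ker\theta$ is finite,
and (3) is proved.

\step{2} \emph{The centralizer.} As in \cite{BM}, we consider $N\cdot C_G(N)$. The
group $N$ is $M_{S^c}$-internal, while $\pi(D(M_S)\times F)$ is $M_S$-internal. By
orthogonality, conjugation by elements of the latter set induces only finitely many
automorphisms of $N$. By \eqref{cover}, $N\cdot C_G(N)$ has finite index in $G$.

\step{3} \emph{The indices in $S$.} Apply Proposition~\ref{finite} to $C_G(N)$, in
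the disjoint union of the $M_i$ $(i\in S)$ and $M_{S^c}$. We obtain sets $U_i$
$(i\in S)$, and an $M_{S^c}$-internal set whose image in $G/N$ is finite by
orthogonality. So finitely many left translates of the symmetric set
$U=(\prod_{i\in S}U_i)N$ cover $G$, say $m$ of them.

Let $\CG_i$ be the group generated by $U_i$. It is the union of the $M_i$-internal
sets $U_i^l$, so it is locally definable in $M_i$. The groups $\CG_i$ commute with
each other and with $N$. Define $\Theta((g_i),r)=(\prod g_i)\theta(r)$. Its image is
the group generated by $U$, which has finite index. This group equals $U^{3m}$.
Otherwise there would be elements of word lengths $0,3,\ldots,3m$ with respect to
$U$; two of them would lie in one translate of $U$, and so be at distance at most
$2$. This proves (1).

\step{4} \emph{The kernel.} Let $((g_i),r)\in\Gamma$. Each $g_i$ is a product of
elements of $N$ and of the other groups $\CG_j$, so it is central in $\CG_i$. Also
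$\theta(r)$ centralizes $N$. For $s\in R_a$, the commutator of $r$ and $s$ therefore
lies in $R_a\cap\ker\theta=1$, and likewise for $s\in R_{a'}$. So $\Gamma$ is central.

Let $\widetilde U=\prod_{i\in S}U_i\times R$. If $((g_i),r)\in\Gamma\cap\widetilde U^l$,
then $g_i$ lies in $U_i^l\cap(\prod_{j\neq i}U_j^l)N$, which is finite by
orthogonality. As $\ker\theta$ is finite, $\Gamma\cap\widetilde U^l$ is finite. So
$\Gamma$ is discrete.

Finite generation follows by the \v Svarc--Milnor argument. Put $k=3m$, so that the
domain of $\Theta$ is $\widetilde U^k\Gamma$. Let $\gamma=u_1\cdots u_l\in\Gamma$ with
$u_j\in\widetilde U$. Write $u_1\cdots u_j=v_j\gamma_j$, with $v_j\in\widetilde U^k$,
$\gamma_j\in\Gamma$ and $v_0=v_l=1$. Then $\gamma$ is the product of the elements
$\gamma_{j-1}\inv\gamma_j=v_j\inv v_{j-1}u_j$, which lie in the finite set
$\Gamma\cap\widetilde U^{2k+1}$.
\end{proof}

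\begin{cor}\label{special}
\begin{enumerate}
\item Let $J$ be proper, and let $G$ be interpretable in the reduced product $M/J$
with its Boolean algebra $\Pp(I)/J$. Then a definable normal subgroup of finite
index in $G$ is definably isomorphic to $(\prod_iH_i/J)/\Gamma$, where the $H_i$ are
uniformly interpretable and $\Gamma$ is finite and central.
\item If $G$ is a set of tuples from $M$, then in Theorem~\ref{main} we may take
each $H_i$ to be a subgroup of $G_i$. Each $G_i$ is then definably isomorphic to a
group of tuples from $M_i$.
\end{enumerate}
\end{cor}

\begin{proof}
The conclusions of Lemma~\ref{twocases} can be included in the sentence used in
Step 1.

(1) Choose $\pi$ to factor through $M/J$. Then the $G_i$ are trivial, so
$R=\prod H_i/J$. The group $G$ is $M_{S^c}$-internal, so $G/N$ is finite. Finally,
$\theta$ is definable in $M/J$, since the structure that $(M,J)$ induces on $M/J$ is
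its own \cite[Lemma 2.8(3)]{DH}.

(2) Almost all $\rho_i$ are injective, and at the other indices we replace $H_i$ by
the trivial group. The image of $G_i$ in $G$ is $M_i$-internal, so it has finite
projection to the coordinates other than $i$.
\end{proof}

\begin{cor}\label{boolean}
Let $G$ be a group interpretable in the Boolean algebra $\Pp(I)$. A definable
subgroup of finite index in $G$ is definably isomorphic to
$F_1^{b_1}\times\cdots\times F_k^{b_k}$, for some finite groups $F_l$ and disjoint
sets $b_l\subset I$. Moreover $G$ embeds definably in $GL_n(\Ff_2^I)$ for some $n$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $M_i=\{0,1\}$ and $J=\Pp(I)$. Then $G/N$ is finite,
$R=\prod_{i\notin S}G_i$, and there are only finitely many possibilities for the
finite group $G_i$. Choose a finite $S'\supset S$ such that every nontrivial element
of $\ker\theta$ has a nontrivial coordinate in $S'$. Then $\theta$ maps
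$\prod_{i\notin S'}G_i$ isomorphically onto a subgroup $G'$ of finite index. Using
permutation matrices, $G'$ embeds definably in some
$GL_m(\Ff_2)^I=GL_m(\Ff_2^I)$. The representation of $G$ induced from this one is
faithful, and it is definable over a set of coset representatives.
\end{proof}

\begin{cor}\label{onefactor}
An infinite field, or an infinite simple group, that is interpretable in $(M,J)$ is
definably isomorphic to one interpretable in a single $M_i$.
\end{cor}

\begin{proof}
Let $G$ be the simple group, or the affine group $F\rtimes F^\times$ of the field
$F$. In both cases no subgroup of finite index is a product of two commuting
infinite subgroups. For the simple group this is clear. In the affine group the
centralizer of any element other than $1$ is abelian and of infinite index, and
such a product would be abelian.

Apply Theorem~\ref{main}. If infinitely many $G_i$ are nontrivial, or if the $H_i$
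are nontrivial on a large set, then $R$ splits as a product of two infinite groups.
As $\ker\theta$ is finite, this is impossible. So the domain of $\Theta$ is a finite
product of groups, each locally definable in one $M_i$. At most one of them has
infinite image. By Theorem~\ref{main}(1), $G$ is $M_i$-internal for the
corresponding $i$. In the field case, so is $F$.
\end{proof}

\section{Groups in the adele ring}\label{sec:adeles}

Let $k$ be a number field, and let $I$ be its set of places. Let $M_v$ be the field
$k_v$ with a predicate for its valuation ring $\Oo_v$; we put $\Oo_v=k_v$ at
archimedean places. Then $\Aa_k$ is a definable subring of $(M,\Fin)$. Conversely,
$\Pp(I)$ is the set of idempotents of $\Aa_k$, and both $\Fin$ and the maps $[\phi]$
are definable in the ring $\Aa_k$; see \cite{DM}, \cite{CDLM} and
\cite[\S5.4]{DH}. Every element of $\prod_vk_v$ is a quotient of two adeles. Thus
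the ring $\Aa_k$ and the structure $(M,\Fin)$ are bi-interpretable.
Theorem~\ref{main} and Corollary~\ref{special}(2) now give the following.

\begin{thm}\label{adelic}
Every group $G$ interpretable in the ring $\Aa_k$ has a definable subgroup of finite
index that is definably isomorphic to
\[
\Bigl(\prod_{v\in S}\CG_v\times\sideset{}{^{\Fin}}\prod_{v\notin S}(H_v\to G_v)\Bigr)\Big/\Gamma .
\]
Here $S$ is a finite set of places, $\CG_v$ is locally definable in $k_v$, the
homomorphisms $H_v\to G_v$ are uniformly interpretable in the $k_v$, and $\Gamma$ is
finitely generated, discrete and central. If $G\subset\Aa_k^n$, the last factor can
be taken to be a classical restricted product of semialgebraic groups $G_v$ with
respect to semialgebraic subgroups $H_v$.
\end{thm}

\begin{rem}
One cannot ask for the $\CG_v$ to be definable. In the solenoid of
\S\ref{intro-products}, an infinite $\Rr$-internal set contains an interval times a
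point. The group it generates therefore contains the image of $\Rr$. This has
infinite projection to $\prod_p\Zz_p$, so the group is not $\Rr$-internal. (Compare
\cite[Example 1.2]{BM}.)
\end{rem}

\begin{cor}\label{fields}
Every infinite field interpretable in $\Aa_k$ is definably isomorphic to a finite
extension of some $k_v$. If $l$ is another number field, then $\Aa_l$ is
interpretable in $\Aa_k$ if and only if $k$ embeds in every completion of $l$.
\end{cor}

\begin{proof}
By Corollary~\ref{onefactor}, the field is interpretable in some $k_v$. An infinite
field interpretable in $k_v$ is definably isomorphic to a finite extension of
$k_v$. For finite $v$ this is proved in \cite{HHP}. For $\Rr$ and $\Cc$, which
eliminate imaginaries, see \cite{OPP} and \cite[Chapter 4]{Poi}.

If $\Aa_k$ interprets $\Aa_l$, it interprets every $l_w$. So $l_w$ is isomorphic to
an extension of some $k_v$, and contains a copy of $k$. Conversely, choose an
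embedding of $k$ in each $l_w$. Its closure is a completion $k_v$, and $\Oo_w$ is a
free $\Oo_v$-module. The ranks of the modules $\Oo_w$ assigned to a given $v$ add up
to at most $d=[l:\Qq]$. Choosing bases, we identify $\Aa_l$ with
$e_1\Aa_k\oplus\cdots\oplus e_d\Aa_k$ for suitable idempotents $e_j$. The
multiplication is given by structure constants in $\prod_v\Oo_v$, so it is
definable.
\end{proof}

Finally, let $\mathrm{Mp}$ be the metaplectic group over $\Aa=\Aa_\Qq$. We use only
that it is a central extension of $SL_2(\Aa)$ by a group $\{1,\zeta\}$ of order two,
which does not split over any $SL_2(\Qq_v)$; see \cite{Weil}, \cite{Moore}. It is
obtained from the restricted product of the local double covers by factoring out
the finitely supported families of signs with product $1$. The next result says
that this parity condition cannot be avoided by any other construction.

\begin{cor}\label{metaplectic}
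No group interpretable in $\Aa$ is isomorphic to $\mathrm{Mp}$.
\end{cor}

\begin{proof}
The group $SL_2(\Aa)$ is generated by its upper and lower unipotent subgroups, which
are divisible and consist of commutators. So it is perfect and has no proper
subgroup of finite index. The same holds for $\mathrm{Mp}$, since the extension does
not split. In particular, by Gr\"un's lemma, the centre of $\mathrm{Mp}$ is the full
preimage of the centre of $SL_2(\Aa)$.

Every noncentral normal subgroup contains $\zeta$. Indeed it has an element that is
noncentral at some place $v$. Taking commutators, its intersection with the preimage
of $SL_2(\Qq_v)$ maps onto $SL_2(\Qq_v)$, and this map is not injective.

Suppose $G\cong\mathrm{Mp}$ is interpretable, and apply Theorem~\ref{main}. Then
$\Theta$ is onto, so each $\theta(R_b)$ is normal in $G$. Suppose there are infinitely
many $v$ for which $G_v$ or $H_v$ is nonabelian. Divide them into infinitely many
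infinite sets. Since $\ker\theta$ is finite, $\theta$ is injective on $R_b$ for one of
these sets $b$. Split $b$ into infinite sets $b_1,b_2$. The groups $\theta(R_{b_1})$
and $\theta(R_{b_2})$ are nonabelian and normal, so both contain $\zeta$. But their
intersection is trivial.

So for some finite $S'\supset S$, the restricted product over the places outside
$S'$ is abelian, and its image is central in $G$. Then $G/Z(G)$ is interpretable in
a disjoint union of finitely many local fields of characteristic zero, and so does
not have the independence property (see \cite{Simon}). On the other hand, choose
$g,h\in SL_2(\Zz)$ with commutator different from $\pm1$. Let $g_v\in SL_2(\Aa)$ be
$g$ at the place $v$ and $1$ elsewhere. For $b\subset I$, let $h_b$ be $h$ on $b$ and
$1$ elsewhere. Then $g_v$ and $h_b$ commute modulo the centre if and only if
$v\notin b$. So $G/Z(G)$ has the independence property, a contradiction.
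\end{proof}

\begin{problem}
Enrich $(\Pp(I),\Fin)$ by predicates for the cardinality of a finite set modulo each
integer. The parity condition above becomes definable, and Lemma~\ref{local}(1)
fails. Is every interpretable group then obtained from those of
Theorem~\ref{main} by passing to subgroups of finite index, finite extensions and
finite central extensions? Is there an analogue of Theorem~\ref{main} for the ring
of all algebraic integers, where the places are no longer orthogonal?
\end{problem}

\end{document}
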